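# Transverse-momentum-weighted Sivers asymmetry beyond next-to-leading order: factorization and resummation at large z

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse-momentum-weighted Sivers asymmetry in semi-inclusive deep inelastic scattering (SIDIS) is known at next-to-leading order (NLO) in twist-3 collinear factorization. We go beyond this order for large hadron momentum fraction $z$ and arbitrary Bjorken $x$. The weighted cross section factorizes into the quark form factor, the fragmentation function and the first transverse moment of a spin-dependent beam function. We calculate this moment at one loop in all channels, and its $n_f$ term at two loops. This gives the next-to-next-to-leading-logarithmic (NNLL) resummation, all next-to-next-to-leading-order (NNLO) plus distributions in $z$ with their exact $x$ dependence, and the $n_f$ part of the NNLO $\delta(1-z)$ term. In the same limit, the pion charge-difference asymmetry depends on a single scale and is opposite to its Drell–Yan counterpart to all orders.

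## I. Introduction

Single transverse-spin asymmetries (SSAs) probe quark-gluon correlations in the nucleon. In collinear factorization they are described by twist-3 functions, in particular the Qiu–Sterman function [1]. Weighting the SIDIS cross section with the hadron's transverse momentum isolates this function at lowest order, and COMPASS has measured such asymmetries [2]. The wider kinematic range of the Electron-Ion Collider will require control of higher orders.

The NLO corrections were first obtained for Drell–Yan production [3]. For SIDIS they were derived in several steps [4–6] and completed in Ref. [7]. Xing and Yoshida [8] review the method and give the NLO quark-channel cross section that is our starting point. The one-loop twist-3 evolution is known [9]. Chen, Ji, Liu and Vladimirov [10] recently obtained the two-loop evolution of the Qiu–Sterman function and the two-loop matching of the Sivers function. That matching describes transverse momenta much smaller than $Q$, whereas the weighted cross section integrates over all of them. To our knowledge, its coefficient function has not been determined beyond NLO.

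At leading twist, higher orders can be obtained from threshold resummation. For SIDIS this has been done when both scaling variables are large [11] and when only one is [12]. For Drell–Yan, Lustermans, Michel and Tackmann [13] showed that the second limit is governed by a beam function [14,15]. We carry their idea over to the weighted SSA. The dependence on $x$, including the hard poles, is then kept exactly.

Our factorization argument uses the expansion in momentum regions, at the same level of rigor as Ref. [13]. Beyond the terms calculated here, we assume that the beam function has the usual twist-3 expansion. Reference [10] confirmed this at two loops for the analogous transverse-momentum-dependent operator.

Section II derives the factorization. Sections III and IV contain the one-loop and two-loop calculations. Section V gives the resummed and NNLO cross sections, Sec. VI treats Drell–Yan, and Sec. VII summarizes.

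## II. Weighted SSA at large z

### A. Notation

We consider $e+p^\uparrow(P,S)\to e+h(P_h)+X$, with $x=Q^2/2P\cdot q$ and $z=P\cdot P_h/P\cdot q$. We take $P_\perp=q_\perp=0$, with $P^+$ large and $v^\pm=(v^0\pm v^3)/\sqrt2$. Transverse vectors are Euclidean and have $d=2-2\epsilon$ components. There are $N$ colors, $T_F=1/2$ and $a=\alpha_s/2\pi$. We write $\mathcal L_k(u)=[\ln^k(1-u)/(1-u)]_+$.

After averaging over the lepton azimuth, define

$$
(\Sigma_U,\Sigma_T^i)=\frac1{\sigma_0}\int_0^1 dz\,z^{M-1}\int d^2P_{h\perp}\Big(1,\frac{P_{h\perp}^i}{z}\Big)\frac{d\sigma}{dx\,dy\,dz\,d^2P_{h\perp}},\tag{1}
$$

where $\sigma_0=2\pi\alpha_{em}^2[1+(1-y)^2]/(yQ^2)$. Large $z$ corresponds to large $M$. As in Ref. [8], we study the contribution of the twist-3 distributions of the proton.

With $D_\mu=\partial_\mu-igA_\mu$ and Wilson lines implied, these distributions are

$$
G^i(x_1,x_2)=\int\frac{dy_1^-dy_2^-}{4\pi}e^{-ix_2P^+y_1^-+i(x_2-x_1)P^+y_2^-}\langle\bar\psi(y_1^-)\gamma^+\tfrac g2F^{+i}(y_2^-)\psi(0)\rangle,\tag{2}
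$$

$$
G_g^i(x)=\frac{2}{xP^+}\int\frac{dy^-}{2\pi}e^{-ixP^+y^-}\langle{\rm Tr}\,F^{+j}(y^-)\kappa^iF^{+j}(0)\rangle,\qquad \kappa^i=\frac g2\int dy^-F^{+i}(y^-).\tag{3}
$$

The function $\tilde G^i$ follows from Eq. (2) by $F^{+i}\to-\sigma^{ij}F^{+j}$, where $\sigma^i=i\gamma^i$ and $\sigma^{ij}=\frac12[\sigma^i,\sigma^j]$. This definition avoids $\gamma_5$ and is the one used in Ref. [10].

All these vectors point along $\epsilon^{ij}S^j$, so we usually drop the index, and also the flavor label. Up to a common constant and the sign convention for $\gamma_5$, $G$ and $\tilde G$ are the real functions $G_{q,F}$ and $\tilde G_{q,F}$ of Ref. [8].

Let $\chi_\pm$ be the quark field with a light-like Wilson line running to $y^-=\pm\infty$. The double-differential beam function [15], taken in a polarized state, is

$$
B^{[\pm]}(t,x,k)=\frac12\sum_X\delta\big(P_X^+-(1-x)P^+\big)\,\delta\big(t-2xP^+(P_X^--P^-)\big)\,\delta^d(k+P_{X\perp})\,\langle P,S|\bar\chi_\pm|X\rangle\gamma^+\langle X|\chi_\pm|P,S\rangle .\tag{4}
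$$

We need its moments

$$
(\mathcal B,\mathcal B^i)(x,\mu_M;\mu)=\int dt\,e^{-Mt/Q^2}\int d^dk\,(1,k^i)\,B^{[+]}(t,x,k),\qquad \mu_M^2=\frac{Q^2}{Me^{\gamma_E}} .\tag{5}
$$

### B. Factorization

Let $1-z\sim\lambda^2\ll1$. The unobserved particles have total minus momentum $(1-z)q^-$, so each has $k^-\lesssim\lambda^2Q$. Real radiation is therefore either collinear to the proton, with $(k^+,k^-,k_\perp)\sim Q(1,\lambda^2,\lambda)$, or has $k^+\ll Q$, which we call soft. Hard momenta, and energetic partons collinear to $h$, occur only in loops.

At leading power the current matches onto a transverse two-quark current. Its coefficient is the space-like quark form factor, whose square we call $H$. Soft gluons decouple into Wilson lines.

The matrix element then splits into two parts. The proton-collinear part is Eq. (4) with future-pointing lines. The outgoing and soft parts combine into the fragmentation function $D_q$, just as the corresponding modes form the threshold parton density in Ref. [13]. Only the $\gamma^+$ projection survives the azimuthal average. In particular, $\gamma^j\gamma^i\gamma^j=0$ in two transverse dimensions removes the chiral-odd projection.

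The collinear radiation takes a fraction $t/Q^2$ of $q^-$. Its recoil gives the outgoing quark transverse momentum $k$ and a negligible plus momentum of order $\lambda^2Q$. Hence

$$
\frac{d\sigma}{dx\,dy\,dz\,d^2P_{h\perp}}=\sigma_0H\sum_qe_q^2\int dt\,B_q^{[+]}(t,x,P_{h\perp})\,D_q\Big(z+\frac t{Q^2}\Big).\tag{6}
$$

The weighted cross section is only of the order of a hadronic scale $\Lambda$. Three points must therefore be checked before taking the first moment.

1. The condition $P_X^2\ge0$ gives $k^2\le(1-x)(M_N^2+t/x)$. The $k$ integral has a finite range, so the weight creates no new ultraviolet divergence.

2. The soft and outgoing vacuum matrix elements contain no transverse vector. The transverse momentum they add to $P_{h\perp}$ averages to zero. A soft parton may also exchange a gluon with the proton. It sees the outgoing jet as one Wilson line, so this effect belongs to $B$. It adds no scale to the coefficient function, because its plus momentum is unrestricted and the integrals are homogeneous under $k^+\to\rho k^+$, $k_\perp\to\sqrt\rho\,k_\perp$.

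3. Chiral-even dependence on a transverse spin begins at twist 3 and costs a factor $\Lambda/\sqrt t$. With the weight $k\sim\sqrt t$, Eq. (6) gives a term of order $\Lambda$. Subleading operators carry the same factor and further powers of $\sqrt t/Q$. After the azimuthal average, transverse indices contract in pairs, so these corrections start at $\Lambda t/Q^2$.

Taking moments of Eq. (6) gives

$$
(\Sigma_U,\Sigma_T^i)=H\sum_qe_q^2\,D_q(M)\,(\mathcal B_q,\mathcal B_q^i)(x,\mu_M),\tag{7}
$$

up to corrections of relative order $1/M$, times logarithms. Longitudinal photons and gluon fragmentation contribute only to these corrections.

The renormalization of $B$ acts on $t$ alone, is independent of the state, and equals that of the quark jet function [14,15]. By point 1, both moments obey

$$
\frac{d\mathcal B^{(i)}}{d\ln\mu^2}=\Big[A(a)\ln\frac{\mu^2}{\mu_M^2}+\gamma(a)\Big]\mathcal B^{(i)} .\tag{8}
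$$

The coefficients of $a$ and $a^2$ are [16]

$$
\begin{aligned}
A_1&=2C_F,\qquad A_2=2C_F\big[N(\tfrac{67}{18}-\zeta_2)-\tfrac59n_f\big],\qquad\gamma_1=\tfrac32C_F,\\
\gamma_2&=C_F^2(\tfrac38-3\zeta_2+6\zeta_3)+C_FN(\tfrac{1769}{216}+\tfrac{11}6\zeta_2-10\zeta_3)-C_Fn_f(\tfrac{121}{108}+\tfrac13\zeta_2).
\end{aligned}\tag{9}
$$

For $\mu_M\gg\Lambda$ we write the twist-3 expansion and the evolution as

$$
\mathcal B^i\big|_{\mu=\mu_M}=G(x,x)+aK_1G+a^2K_2G+\dots,\qquad\frac{dG(x,x)}{d\ln\mu^2}=aP_0G+a^2P_1G+\dots\tag{10}
$$

The kernels act on the whole set $(G,\tilde G,G_g)$.

## III. The weighted beam function at NLO

### A. Origin of the phase

Parity and time reversal give $B^{[+]}(S)=B^{[-]}(-S)$, by the argument of Ref. [17]. Thus $\mathcal B^i$ is half the difference between its values for future and past Wilson lines.

We use the gauge $A^+=0$ with $A^i(+\infty)=-A^i(-\infty)$. The two operators then differ only by the transverse link [18]:

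$$
\chi_\pm=(1\pm i\phi+\dots)\psi,\qquad\nabla^i\phi=\kappa^i,\qquad\nabla^2\phi^a=\tfrac12g^2\varrho^a .\tag{11}
$$

The last relation is Gauss's law, with $\varrho^a$ the color charge per unit transverse area. Terms even in $\phi$ cancel in the difference, and cubic terms are beyond the order needed. We therefore insert $\phi$ once. It has two possible sources.

**(i) The proton remnant.** The constant part of $\phi$ cancels between the amplitude and its conjugate. Its gradient adds $\kappa^i$ to the quark momentum. This supplies the twist-3 factor, so everything else is evaluated at leading twist. At lowest order it gives $\mathcal B^i=G^i(x,x)$.

**(ii) A single spectator parton.** A spectator with color generator $T^b$ can be scattered to transverse momentum $-k$. By Eq. (11), the amplitude is $-ig^2t^bT^b/(2k^2)$. The conjugate amplitude must reach the same final state by one splitting. The spectator is therefore a gluon or an antiquark of the struck flavor.

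Purely virtual corrections are scaleless.

### B. Real correction

The parent parton has momentum fraction $x'$, and we set $\hat x=x/x'$ and $\bar x=1-\hat x$. The unobserved parton has momentum $r$, with $r^+=\bar xx'P^+$ and $r_\perp=-k$, so that $t=\hat xk^2/\bar x$.

The good component $\xi$ of the quark field obeys $2\pi^-\xi=(\sigma\cdot\pi)(1/\pi^+)(\sigma\cdot\pi)\xi$, where $\pi=iD$. To first order in $g$, this gives the splitting amplitudes

$$
\begin{aligned}
q\to qg:&\quad-\frac{g\,t^a}{k^2}\,k^iV^{ij}e^j\,\xi,&V^{ij}&=(1+\hat x)\delta^{ij}+\bar x\,\sigma^{ij},\\
g\to q\bar q:&\quad-\frac{g}{k^2}\,k^iW^{ij}A^j\,v,&W^{ij}&=(1-2\hat x)\delta^{ij}+\sigma^{ij}.
\end{aligned}\tag{12}
$$

Here $e^j$ is the gluon polarization and $v$ is the antiquark spinor, with $\sum vv^\dagger=\sqrt2\,r^+$.

The phase space is $dx'\,d^dk/[2x'\bar x(2\pi)^{d+1}]$. Write the weighted squared amplitude, averaged over the direction of $k$, as $2\bar xg^2\mathcal P^{(1)}/k^2$. The $k$ integral in Eq. (5) then gives, in the $\overline{\rm MS}$ convention,

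$$
\mathcal B^{(1)}_{\rm bare}=-\frac a\epsilon\Big(\frac{\mu^2}{\mu_M^2}\Big)^\epsilon\int_x^1\frac{dx'}{x'}\Big(\frac{\hat x}{\bar x}\Big)^\epsilon\mathcal P^{(1)} .\tag{13}
$$

For source (i), we square Eq. (12) with $\kappa$ inserted on the struck quark. For a quark parent, the color factor is $t^a\kappa t^a=-\kappa/2N$ and the spin sum is $2k^2(1+\hat x^2-\epsilon\bar x^2)$. For a gluon parent, ${\rm tr}\,W^{ij\dagger}W^{in}=2(d-4\hat x\bar x)\delta^{jn}$ selects the operator in Eq. (3).

For source (ii) with a gluon spectator, define $\mathcal F^j=\int dy^-e^{ir^+y^-}F^{+j}(y^-)$. The gluon annihilation operator, integrated with $d^dr_\perp/(2\pi)^d$, equals $2i\mathcal F^j$. The scattering amplitude is thus $g^2t^bT^b_{ac}\mathcal F^{jc}\xi/k^2$. Using $t^at^bT^b_{ac}=-Nt^c/2$, its interference with Eq. (12) is

$$
\frac N2\,\frac{g^2k^i}{k^4}\,\xi^\dagger V^{ij\dagger}g\mathcal F^j\xi+{\rm c.c.}\tag{14}
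$$

For an antiquark spectator, define $\Xi^\dagger=\int dy^-e^{ir^+y^-}\xi^\dagger(y^-)$. The scattering amplitude is $ig^2(\Xi^\dagger t^bv)(t^b\xi)/(\sqrt2k^2)$. In the conjugate amplitude we replace $A^j$ by $-iF^{+j}/(x'P^+)$, and obtain

$$
\frac{\bar x}{2N}\,\frac{g^2k^i}{k^4}\,\Xi^\dagger gF^{+j}W^{ij\dagger}\xi+{\rm c.c.}\tag{15}
$$

Equations (14) and (15) are the two hard poles of Ref. [8]. In both, the weight $k^l$ gives $k^lk^i\to\delta^{li}k^2/d$. Collecting all terms,

$$
\begin{aligned}
\mathcal P^{(1)}={}&-\frac1{2N}\frac{1+\hat x^2-\epsilon\bar x^2}{\bar x}G(x',x')+T_F\Big[1-\frac{2\hat x\bar x}{1-\epsilon}\Big]G_g(x')\\
&+\frac1{1-\epsilon}\Big\{\frac N2\Big[\frac{1+\hat x}{\bar x}G(x,x')+\tilde G(x,x')\Big]+\frac Y{2N}\Big\},
\end{aligned}\tag{16}
$$

where $Y=(1-2\hat x)G(x,x-x')+\tilde G(x,x-x')$.

### C. Renormalization and comparison

Set $\mu=\mu_M$ and use $\bar x^{-1-\epsilon}=-\delta(\bar x)/\epsilon+\mathcal L_0-\epsilon\mathcal L_1+\dots$, where $\mathcal L_k=\mathcal L_k(\hat x)$. Equation (13) becomes $a[A_1/\epsilon^2-(P_0-\gamma_1)/\epsilon+K_1]G$, with

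$$
\begin{aligned}
P_0G={}&(\tfrac32C_F-N)G(x,x)+\int_x^1\frac{dx'}{x'}\Big\{-\frac{1+\hat x^2}{2N}\mathcal L_0\,G(x',x')+\frac Y{2N}\\
&+\frac N2\big[(1+\hat x)\mathcal L_0\,G(x,x')+\tilde G(x,x')\big]+T_F(1-2\hat x\bar x)G_g(x')\Big\}.
\end{aligned}\tag{17}
$$

This is the known Qiu–Sterman kernel [8,9], including the term $-NG(x,x)$. The remaining poles are exactly those required by Eq. (8).

With $l=\ln(\bar x/\hat x)$ and $\mathcal L=\mathcal L_1-\ln\hat x/\bar x$, the finite part is

$$
\begin{aligned}
K_1G={}&NG(x,x)+\int_x^1\frac{dx'}{x'}\Big\{-\frac{(1+\hat x^2)\mathcal L+\bar x}{2N}G(x',x')+\frac N2(1+\hat x)(\mathcal L-\mathcal L_0)G(x,x')\\
&+(l-1)\Big[\frac N2\tilde G(x,x')+\frac Y{2N}\Big]+T_F\big[(1-2\hat x\bar x)\,l+2\hat x\bar x\big]G_g(x')\Big\}.
\end{aligned}\tag{18}
$$

At $\mu=Q$ the hard function is $H=1+ah_1+a^2h_2+\dots$, with $h_1=C_F(\zeta_2-8)$ [16]. Let $\hat z$ be the partonic fragmentation variable. Equation (7) then predicts the following singular part of the NLO coefficient:

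$$
\big[2C_F\mathcal L_1(\hat z)+(P_0-\tfrac32C_F)\mathcal L_0(\hat z)+(K_1-8C_F)\delta(1-\hat z)\big]G .\tag{19}
$$

In the quark channel this agrees with Refs. [6,8], once their $dG/dx$ term is integrated by parts. The only difference is that their $\tilde G$ terms contain $l-3$ in place of $l-1$. It comes from the factor $(1+\epsilon)/(1-\epsilon)$ in Eqs. (33) and (35) of Ref. [6]. This is a different continuation of $\gamma_5$, equivalent to a finite redefinition of $G(x,x)$.

## IV. The $n_f$ term at NNLO

### A. Quark-loop corrections

A quark loop changes the gluon propagator to $1/\{r^2[1+\Pi(-r^2)]\}$, where

$$
\Pi(X)=-b_fa\,\omega\,e^{\gamma_E\epsilon}\Gamma(\epsilon)\Big(\frac{\mu^2}X\Big)^\epsilon,\qquad b_f=-\frac{n_f}3,\qquad\omega=\frac{6\,\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)} .\tag{20}
$$

The loop can occur in three places:

- on the Coulomb line in Eqs. (14) and (15), giving a factor $-\Pi(k^2)$;
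- on the emitted gluon, which now has virtuality $m^2$, giving $-\Pi(-m^2)$;
- at the vertex where the Coulomb gluon meets the spectator gluon.

Loops on external legs are scaleless. The quark loop does not renormalize $gF$, so the $G_g$ term receives no $n_f$ correction. The sum over cuts replaces $\delta(m^2)$ by $-\pi^{-1}{\rm Im}$ of the correction factor divided by $m^2+i0$.

For an off-shell gluon, $t=\hat x(k^2+m^2)/\bar x$ and the first amplitude in Eq. (12) becomes

$$
-gt^a\,\frac{k^iV^{ij}e^j-2\hat x\eta}{k^2+\hat xm^2}\,\xi .\tag{21}
$$

The longitudinal field $\eta=r^+A^--r^iA^i$ has a propagator $m^2$ times the transverse one.

Consider now the vertex. Let the quark in the loop have momentum fraction $u$ and relative transverse momentum $\mathbf q$. From here on, a bar on an integration variable means one minus that variable. The Coulomb field acts at a single light-front time, so the vertex is the overlap of

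$$
\frac{(\mathbf q+ur_\perp)^nW^{nj}}{(\mathbf q+ur_\perp)^2}\qquad\text{and}\qquad\frac{\mathbf q^pW^{pj'}e^{j'}-2u\bar u\eta}{\mathbf q^2-u\bar um^2},
$$

with $W$ evaluated at $\hat x=u$. This is the term in which the antiquark is scattered. Scattering of the quark gives an equal contribution and cancels the $d^{abc}$ part. The required trace is

$$
\tfrac12{\rm tr}\,W^{pj'\dagger}W^{nj}=(1-2u)^2\delta^{pj'}\delta^{nj}+\delta^{pn}\delta^{jj'}-\delta^{pj}\delta^{nj'}.
$$

Combining the denominators with a Feynman parameter $v$ gives $\Delta=u\bar v(uvk^2-\bar um^2)$. The effect on Eq. (14) is

$$
k^iV^{ij\dagger}\to(1+T_1)k^iV^{ij\dagger}+[(1+\hat x)T_2+\hat xT_3]k^j,\tag{22}
$$

where

$$
\begin{aligned}
T_1&=\mathcal N\int du\,dv\,\big[(d-4u\bar u)\Delta^{-\epsilon}-2\epsilon u^2v\bar vk^2\Delta^{-1-\epsilon}\big],\\
T_2&=8\epsilon\mathcal Nk^2\int du\,dv\,u^3\bar uv\bar v\,\Delta^{-1-\epsilon},\\
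T_3&=-8\epsilon\mathcal Nm^2\int du\,dv\,u^2\bar u(1-2u)\bar v\,\Delta^{-1-\epsilon}.
\end{aligned}\tag{23}
$$

The Ward identity $T_1=\Pi(-m^2)$ at $k=0$ fixes the normalization: $\Pi(X)=\frac43\omega\mathcal NX^{-\epsilon}$.

Subtracting the total derivative $2\partial_v(v\Delta^{-\epsilon})$ reduces the first integrand to $-(4u\bar u+2\epsilon/\bar v)\Delta^{-\epsilon}$. Now substitute $uv=\alpha w$ and $\bar u=\alpha\bar w$. Then $u\,du\,dv=\alpha\,d\alpha\,dw$ and $\Delta=\alpha\bar\alpha X$, with $X=wk^2-\bar wm^2$. The $\alpha$ integrals are beta functions, and we find

$$
\begin{aligned}
T_1&=\frac12\int_0^1dw\,\Pi(X)\Big[3-2\epsilon-\frac{2-\epsilon}{1-\epsilon}\bar w\Big],\\
T_2&=\frac{\epsilon(2-\epsilon)}{1-\epsilon}\,k^2\int_0^1dw\,w\bar w\,\frac{\Pi(X)}X,\\
T_3&=-\frac{\epsilon}{1-\epsilon}\,m^2\int_0^1dw\,\bar w\,[1-2(2-\epsilon)w]\,\frac{\Pi(X)}X .
\end{aligned}\tag{24}
$$

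### B. Phase-space integration

Define $\tau=k^2+m^2$, $s=m^2/\tau$ and $c=1/[2(1-\epsilon)^2]$. Since $X=\tau(w-s)$, the imaginary parts come from $w<s$:

$$
\frac{{\rm Im}\,(T_1,T_2,T_3)}{{\rm Im}\,\Pi(-m^2)}=s\,\Big(1-c\bar s,\;\;2c\bar s(2-\epsilon-2s),\;\;-2c\,[1-\epsilon-(5-2\epsilon)s+4s^2]\Big).\tag{25}
$$

At $m=0$ the values are $(T_1,T_2,T_3)=(1-c\epsilon,\,2c\epsilon,\,0)\,\Pi(k^2)$.

The $\tau$ integral has the same form as the one-loop $k^2$ integral, with an extra factor $\Pi(\tau)$. The three factors $1+\hat x^2-\epsilon\bar x^2$, $1+\hat x$ and $1$, which multiply $G(x',x')$, $G(x,x')$ and $\tilde G(x,x')$ in Eq. (16), are each replaced by

$$
J=J_0+\frac{\sin\pi\epsilon}\pi\int_0^1ds\,(s\bar s)^{-\epsilon}I(s).
$$

Here $J_0$ is the $m=0$ term. From Eqs. (21), (22) and (25), the three cases are

$$
\begin{aligned}
I_S&=\frac{\bar s(1+\hat x^2-\epsilon\bar x^2)+2\hat x^2s}{s(1-\bar xs)^2},&J_0&=0,\\
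I_H&=\frac{1+\hat x}s-c(3-2\epsilon-4s)-\frac{\hat x(1+\hat x+c)}{1-\bar xs},&J_0&=(1+\hat x)c\epsilon,\\
\tilde I_H&=\frac1s+\frac c{\bar x}-\frac{\hat x(1+c/\bar x)}{1-\bar xs},&J_0&=-c\epsilon .
\end{aligned}\tag{26}
$$

To express the integrals, introduce

$$
R=\frac{\Gamma(1-\epsilon)}{\Gamma(1-2\epsilon)\Gamma(1+\epsilon)},\qquad f=\frac\epsilon{1-2\epsilon}\,{}_2F_1(1,1-\epsilon;2-2\epsilon;\bar x).
$$

The integration, including the sine factor, maps

$$
\frac1s\to-R,\qquad1\to\frac{\epsilon R}{1-2\epsilon},\qquad\frac1{1-\bar xs}\to Rf,\qquad\frac{\hat x}{(1-\bar xs)^2}\to\epsilon R\,[1+(1+\hat x)f].
$$

The last rule follows by integrating $\partial_s[(s\bar s)^{1-\epsilon}/(1-\bar xs)]$. Writing $J=-Rj$, we obtain

$$
\begin{aligned}
j_S&=1+\hat x^2-\epsilon^2\bar x^2-\bar xf\,[1+\hat x^2-2\epsilon\bar x+\epsilon^2(1-\hat x^2)],\\
j_H&=(1+\hat x)(1-c\epsilon/R)+c\epsilon+\hat x(1+\hat x+c)f,\\
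\tilde j_H&=1+\frac{c\epsilon}R+\hat xf-\frac c{\bar x}\Big(\frac\epsilon{1-2\epsilon}-\hat xf\Big).
\end{aligned}\tag{27}
$$

The $Y$ term receives only the Coulomb-line correction. Including coupling renormalization, the $n_f$ term at $\mu=\mu_M$ is, exactly in $\epsilon$,

$$
\mathcal B^{(2)}_{\rm bare}=\frac{a^2b_f}{\epsilon^2}\int_x^1\frac{dx'}{x'}\Big[\Big(\frac{\hat x}{\bar x}\Big)^\epsilon\mathcal P^{(1)}-\frac\omega2\Big(\frac{\hat x}{\bar x}\Big)^{2\epsilon}\mathcal P^{(2)}\Big],\tag{28}
$$

$$
\mathcal P^{(2)}=-\frac{j_S}{2N\bar x}G(x',x')+\frac1{1-\epsilon}\Big\{\frac N2\Big[\frac{j_H}{\bar x}G(x,x')+\tilde j_H\tilde G(x,x')\Big]+\frac Y{2NR}\Big\}.\tag{29}
$$

In the rest of this section, $G_g$ is omitted from $\mathcal P^{(1)}$.

### C. Poles and finite part

The expansions we need are

$$
\begin{aligned}
\omega&=1+\tfrac53\epsilon+(\tfrac{28}9-\zeta_2)\epsilon^2+(\tfrac{164}{27}-\tfrac53\zeta_2-2\zeta_3)\epsilon^3+\dots,\qquad R^{-1}=1+2\zeta_2\epsilon^2+\dots,\\
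\bar xf&=-\epsilon\ln\hat x+\epsilon^2\big[2\,{\rm Li}_2(\bar x)+\tfrac12\ln^2\hat x\big]+\dots
\end{aligned}\tag{30}
$$

At $\hat x=1$, the coefficients of $G(x,x)$ in $\bar x\mathcal P^{(1)}$ and $\bar x\mathcal P^{(2)}$ are

$$
2C_F+N(\epsilon+\epsilon^2+\epsilon^3+\dots)\qquad\text{and}\qquad2C_F+N\big[2\epsilon+\tfrac92\epsilon^2+(\tfrac{21}2-\zeta_2)\epsilon^3+\dots\big].
$$

The $\delta(\bar x)$ term of Eq. (28) is therefore $a^2b_fG(x,x)$ times

$$
-\frac{3C_F}{2\epsilon^3}+\frac{\frac56C_F-\frac12N}{\epsilon^2}+\frac{C_F(\frac{14}9-\frac12\zeta_2)+\frac{23}{24}N}\epsilon+k_\delta,\tag{31}
$$

with

$$
k_\delta=C_F(\tfrac{82}{27}-\tfrac56\zeta_2-\zeta_3)+N(\tfrac{91}{18}-\tfrac34\zeta_2).
$$

Equations (8) and (10) require the $n_f$ poles to be

$$
-\frac{3b_fA_1}{4\epsilon^3}+\frac{A_2+2b_f(P_0-\gamma_1)}{4\epsilon^2}-\frac{P_1-\gamma_2}{2\epsilon}.\tag{32}
$$

The triple and double poles of Eq. (28) agree with this. The agreement tests the factorization at two loops, since the $N$ term of the double pole is correct only after the cut and uncut vertex corrections are added.

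With $\vartheta=-\hat x\ln\hat x/\bar x$, the simple pole gives

$$
\begin{aligned}
P_1G\big|_{n_f}={}&b_f\big[C_F(\tfrac14+2\zeta_2)-\tfrac{23}{12}N\big]G(x,x)\\
&+b_f\int_x^1\frac{dx'}{x'}\Big\{-\frac{(1+\hat x^2)(\frac53+\ln\hat x)\mathcal L_0+2\bar x}{2N}G(x',x')+\frac Y{3N}\\
&+\frac N2\Big[\frac23+\frac{\hat x}6+\Big(\frac32+\hat x\Big)\vartheta\Big]\mathcal L_0\,G(x,x')+\frac N2\Big[\frac76+\vartheta-\frac{1-\vartheta}{2\bar x}\Big]\tilde G(x,x')\Big\}.
\end{aligned}\tag{33}
$$

Replacing $-1/2N$ by $C_F$, the $G(x',x')$ term and the $C_F$ part of the local term reproduce the known $n_f$ part of the two-loop nonsinglet splitting function. At $\hat x\to1$, the hard-pole term agrees with the term $-\frac{10}9C_An_f\,p_{qq}$ in Eq. (8) of Ref. [10], which uses $\alpha_s/4\pi$. The two-loop kernel is due to Ref. [10]. We use Eq. (33) only as a check and have not compared the two term by term.

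The finite part is the new ingredient. Write $\mathcal P^{(1)}=\sum_np_n\epsilon^n$ and $\omega\mathcal P^{(2)}=\sum_np'_n\epsilon^n$, with coefficients given by Eqs. (16), (27), (29) and (30). Then

$$
K_2G\big|_{n_f}=b_fk_\delta\,G(x,x)+b_f\int_x^1\frac{dx'}{x'}\Big[p_2-\frac{p'_2}2+l\,(p'_1-p_1)-\frac{l^2}2p_0\Big],\tag{34}
$$

where $\ln^k\bar x/\bar x$ is read as $\mathcal L_k$.

## V. Resummation and the NNLO cross section

We set $\mu=Q$ in Eq. (7) and solve Eq. (8) from $\mu_M$ to $Q$. This gives the main result,

$$
\boxed{\;\Sigma_T=H\,e^E\sum_qe_q^2\,D_q(M,Q)\Big[G(x,x)+aK_1G+a^2K_2G+\dots\Big]_{q,\;\mu=\mu_M}\;}\tag{35}
$$

$$
E=\int_{\mu_M^2}^{Q^2}\frac{d\mu^2}{\mu^2}\Big[A(a(\mu))\ln\frac{\mu^2}{\mu_M^2}+\gamma(a(\mu))\Big].\tag{36}
$$

With $K_1$, $h_1$, the two-loop $\gamma$, and the three-loop $A$ and beta function [16], Eq. (35) is accurate to NNLL.

The same factor $He^E$ multiplies $\Sigma_U$, so the double logarithms cancel in the asymmetry. At large $z$, the asymmetry measures the Qiu–Sterman function at a scale of order $Q\sqrt{1-z}$. Evolving between different values of $\mu_M$ at full NNLL accuracy would also need the two-loop kernel at $x_1\ne x_2$. That kernel first enters at order $a^3$.

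To expand Eq. (35), let $L=\ln M+\gamma_E$ and $b_0=(11N-2n_f)/6$. With $a=a(Q)$,

$$
\begin{aligned}
E&=a\big(\tfrac12A_1L^2+\gamma_1L\big)+a^2\big[\tfrac16b_0A_1L^3+\tfrac12(A_2+b_0\gamma_1)L^2+\gamma_2L\big],\\
G(x,x;\mu_M)&=G_0-aLG_1+a^2\big[\tfrac12L^2(G_2-b_0G_1)-LP_1G\big],\\
(aK_1G)_{\mu_M}&=aK_1G+a^2L\,(b_0K_1G-K_1P_0G).
\end{aligned}
$$

Here $G_0=G(x,x)$, $G_1=P_0G$ and $G_2=P_0P_0G$, all at $\mu=Q$. In products of kernels, the $P_0$ on the right is the full one-loop twist-3 kernel [9]. The kernel $P_1$ is that of Ref. [10], taken in the operator scheme of Eqs. (2) and (3).

The $a^2$ coefficient multiplying $e_q^2D_q$ is $\sum_nC_nL^n$, with

$$
\begin{aligned}
C_4&=\tfrac12C_F^2\,G_0,\\
C_3&=\big(\tfrac32C_F^2+\tfrac13b_0C_F\big)G_0-C_FG_1,\\
C_2&=\big(\tfrac98C_F^2+\tfrac12A_2+\tfrac34b_0C_F+C_Fh_1\big)G_0-\tfrac12(3C_F+b_0)G_1+\tfrac12G_2+C_FK_1G,\\
C_1&=\big(\gamma_2+\tfrac32C_Fh_1\big)G_0-h_1G_1+\big(\tfrac32C_F+b_0\big)K_1G-K_1P_0G-P_1G,\\
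C_0&=h_2G_0+h_1K_1G+K_2G .
\end{aligned}\tag{37}
$$

Inverting the Mellin transform gives the singular part of the NNLO coefficient function:

$$
\begin{aligned}
&4C_4\,\mathcal L_3(\hat z)-3C_3\,\mathcal L_2(\hat z)+(2C_2-12\zeta_2C_4)\,\mathcal L_1(\hat z)+(3\zeta_2C_3+8\zeta_3C_4-C_1)\,\mathcal L_0(\hat z)\\
&\qquad+\big(C_0-\zeta_2C_2-2\zeta_3C_3+\tfrac32\zeta_4C_4\big)\,\delta(1-\hat z).
\end{aligned}\tag{38}
$$

All four plus distributions are determined for every $x$, including the hard-pole, three-gluon and flavor-singlet terms. The $n_f$ part of the $\delta(1-\hat z)$ term follows from Eq. (34) and the form factor coefficient [16]

$$
h_2\big|_{n_f}=C_Fn_f\big(\tfrac{4085}{648}+\tfrac{23}{18}\zeta_2+\tfrac19\zeta_3\big).
$$

As a check, replace the kernels by their twist-2 counterparts and also take large moments in $x$. The part of $C_1$ free of the logarithm of that moment becomes $C_F[(\frac{202}{27}-7\zeta_3)N-\frac{28}{27}n_f]$, the known two-loop soft coefficient [11].

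## VI. Application to the Drell–Yan process

Consider $\pi+p^\uparrow\to\gamma^*(q)+X$, with $x=q^+/P^+$ and $x_\pi=q^-/P_\pi^-$. For $x_\pi\to1$, Eq. (12) of Ref. [13] has the form of our Eq. (6). The pion antiquark density replaces $D_q$, and the time-like hard function replaces $H$.

That derivation does not use the spin of the proton, and points 1–3 of Sec. II apply again. It relies on the usual cancellation of Glauber exchange between the two remnants [19]. The Wilson lines now point to the past, which reverses the sign of $\mathcal B^i$ and leaves $\mathcal B$ unchanged.

Take moments in $x_\pi$, and form the charge differences $\pi^+-\pi^-$ in SIDIS and $\pi^--\pi^+$ in Drell–Yan. By isospin and charge conjugation, both select the flavor combination $4u_v-d_v$, where $q_v=q-\bar q$. Each is multiplied by a single pion function. This function and the hard function cancel in the ratio of weighted to unweighted moments. Therefore

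$$
\Big\langle\frac{P^i_{h\perp}}z\Big\rangle_{\rm SIDIS}=-\langle q^i_\perp\rangle_{\rm DY}=\frac{4\mathcal B^i_{u_v}-\mathcal B^i_{d_v}}{4\mathcal B_{u_v}-\mathcal B_{d_v}}(x,\mu_M),\tag{39}
$$

to all orders in $\alpha_s$, up to corrections in $1/M$ and hadronic power corrections.

By Eq. (8), the right-hand side is independent of $\mu$. Each asymmetry thus depends on $Q$ and $M$ only through $Q^2/M$. Two experiments at different $Q$ can be compared without evolution by matching this ratio.

The familiar sign change [17] concerns small transverse momenta. The weighted cross sections have process-dependent coefficient functions, so at generic $z$ they obey it only at lowest order. Equation (39) shows that it is restored at large $M$. This conclusion does not use the twist-3 expansion (10).

## VII. Summary

At large $z$, the weighted Sivers asymmetry is governed by the first transverse moment of a beam function. We calculated this moment at one loop in all channels, and its $n_f$ term at two loops. The results extend the NLO cross section to the NNLL formula (35) and the NNLO terms (38), with exact dependence on $x$. They also give the all-order scaling law and sign reversal (39).

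This is not the full NNLO cross section. The $n_f$-independent part of $K_2$, and the terms integrable at $\hat z=1$, remain to be calculated.
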